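\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\gf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Hall Coefficient of the Mott Insulator at vanishing doping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the Hall response of the $U=\infty$ Hubbard model in the local
(dynamical mean field) approximation as the doping $x$ tends to zero. The
solution holds at every temperature $T>0$ and for a general planar band, and
involves no approximation to the impurity problem. With $x\to0$ taken before
the zero frequency limit, the Hall coefficient is $R_H=g(T)/ex$ and the high
frequency Hall constant is $R_H^*=g^*(T)/ex$, where $g$ and $g^*$ are explicit
integrals. At low temperature $g$ vanishes linearly in $T$, while $g^*$ tends
to a constant. On the nearest neighbour square lattice both are hole-like at
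all $T$. Second neighbour hopping destroys this correspondence. At low $T$,
$R_H^*$ turns electron-like at exactly $t'/t=1/4$, whereas $R_H$ stays
hole-like at least up to $t'/t=1/3$. For $5/12\le t'/t<1/2$, $R_H$ itself
diverges with the sign opposite to that of the dopants.
\end{abstract}

\maketitle

A dilute gas of holes in a band insulator has a Hall coefficient $R_H$ of
order $1/ex$, where $x$ is the number of holes per cell and $e>0$ is their
charge. Once the holes have settled near a parabolic band extremum the sign is
fixed, and scattering only changes a numerical factor. In the lightly doped
cuprates $R_H$ also grows like $1/x$~\cite{takagi}, and this is often read in
the same way. A hole in a paramagnetic Mott insulator, however, rearranges the
spins as it moves and is not a Bloch particle~\cite{br70}. What then sets the
coefficient of $1/x$, and must its sign be that of the dopants?

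Brinkman and Rice treated the Hall effect of one carrier at high
temperature~\cite{br71}. Much of the later work uses equal time substitutes
for $R_H$. Shastry, Shraiman and Singh~\cite{sss} introduced the high
frequency Hall constant, which is $1/(4ex)$ for the square lattice $t$-$J$
model at high $T$ and small $x$. The leading term of Auerbach's equilibrium
formula~\cite{auerbach} is $5/(8ex)$ in the same regime, with a remainder that
has been estimated but not summed~\cite{khait}. Cluster studies find $R_H^*$
to be sensitive to the second neighbour hopping $t'$, but do not reach small
$x$, where a hole-like divergence was expected~\cite{hs}. In the presence of
exchange, opposite signs at high and low frequency have been seen
numerically~\cite{vp}. Recent work on the Hubbard model relies on Quantum
Monte Carlo and on expansions in $1/T$~\cite{wang,zd}.

The $d=\infty$ or local approximation~\cite{rmp,pjf} gives $R_H$ and $R_H^*$
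on the same footing. Majumdar and Krishnamurthy~\cite{mk} compared the two
using iterated perturbation theory. They found that the signs agree at
intermediate $T$, and that $R_H\approx g(T)/ex$ near half filling, with $g$
increasing in $T$. Lange and Kotliar~\cite{lk} derived the $1/x$ law for
$U=\infty$ and $T$ much larger than the bandwidth, with coefficients that had
to be computed numerically. Later studies have used better numerical impurity
solvers~\cite{later}. To our knowledge $g(T)$ has not been found analytically,
and the agreement in sign has not been derived.

In this paper we solve the problem for $U=\infty$ and $x\to0$ at fixed $T>0$.
Let $R_H(i\eta)=\sigma_{xy}/(B\sigma_{xx}^2)$ be the weak field Hall
coefficient at frequency $i\eta$, and define
\begin{equation}
g(T)=\lim_{\eta\to0}\,\lim_{x\to0}\,ex\,R_H(i\eta),\qquad
g^*(T)=\lim_{x\to0}\,ex\,R_H^* .
\label{def}
\end{equation}
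This is the order of limits that defines the dc mobility of a dilute carrier.
We do not prove that the opposite order gives the same answer. Our results,
all within the local approximation, are the following.

$(i)$ The limits (\ref{def}) exist and are the same for all paramagnetic
solutions. They are given for a general band by Eqs.~(\ref{main}) and
(\ref{g}). For the semicircular band of Refs.~\cite{mk,lk},
$g(\infty)=[2\pi/(20-9\ln3)]^2$.

$(ii)$ At low temperature $g=g'(0)T+O(T^2)$ and $g^*=g^*(0)+O(T)$, with the
coefficients in Eq.~(\ref{low}). Thus the $1/x$ law does not count the
carriers, and $R_H/R_H^*$ tends to zero whenever $g^*(0)\ne0$.

$(iii)$ For any unfrustrated hopping, $g^*>0$ at all $T$ and $g'(0)>0$. On the
nearest neighbour square lattice $g>0$ at all $T$ as well, so the signs always
agree.

$(iv)$ On the square lattice with $0<t'/t<1/2$, $g^*(0)$ has the sign of
$1/4-t'/t$. The slope $g'(0)$ is positive for $t'/t\le1/3$ and negative for
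$t'/t\ge5/12$. Hence for $1/4<t'/t\le1/3$ there is a range of temperatures,
independent of $x$, in which $R_H$ and $R_H^*$ diverge with {\it opposite
signs}.

We work with holes throughout and set $\hbar$, $k_B$ and the cell area to one.
The hole dispersion $\epsilon_k$ is minus that of the electrons. We take it to
be any nonconstant finite Fourier series with zero mean and square or
hexagonal symmetry, and put $D=\max|\epsilon_k|$. The symbol $\sum_k$ denotes
the Brillouin zone average. The impurity has a hole state $|0\rangle$ and two
spin states $|\sigma\rangle$. With $a_\sigma=|\sigma\rangle\langle0|$ and bath
holes $h_{l\sigma}$, which anticommute with $a_\sigma$ and $a_\sigma^\dagger$,
its Hamiltonian is
\begin{equation}
H=\sum_{l\sigma}E_l\,h^\dagger_{l\sigma}h_{l\sigma}
+\sum_\sigma(a^\dagger_\sigma\psi_\sigma+\psi^\dagger_\sigma a_\sigma),
\qquad \psi_\sigma=\sum_lV_l\,h_{l\sigma}.
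\end{equation}
The chemical potential enters only through the thermal state and the Fermi
function $f(\omega)=[e^{\beta(\omega-\mu)}+1]^{-1}$. Let $G(z)$ be the
propagator of $a_\sigma$ and $\Delta(z)=\sum_lV_l^2/(z-E_l)$. A paramagnetic
solution is a spin symmetric thermal state for which
\begin{equation}
G=\sum_kG_k,\qquad G_k=\frac1{\zeta(z)-\epsilon_k},\qquad
\zeta=\Delta+\frac1G ,
\label{dmft}
\end{equation}
with $\im\zeta>0$ for $\im z>0$. Here $z-\zeta$ is the self-energy.

The doping is $x=\langle a^\dagger_\sigma a_\sigma\rangle$, and $G$ has total
weight $w=(1+x)/2$. Hence $\zeta\sim z/w$ at infinity and $\im\zeta\ge\im z$.
Each spectral function $A_k=-\im G_k/\pi$ is positive and has weight $w$.
Expanding Eq.~(\ref{dmft}) at large $z$ gives
$\sum_lV_l^2=w\sum_k\epsilon_k^2\le D^2$. The occupations
$n_k=\int d\omega\,fA_k$ satisfy $\sum_kn_k=x$.

The band enters the Hall effect through
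\begin{equation}
\Phi=v_x^2\epsilon_{yy}-v_xv_y\epsilon_{xy},\qquad
K=\epsilon_{xx}\epsilon_{yy}-\epsilon_{xy}^2 ,
\end{equation}
where $v_\alpha$ and $\epsilon_{\alpha\beta}$ are the first and second
derivatives of $\epsilon_k$. Write $\partial=\partial/\partial\epsilon$. For
any smooth $h(\epsilon)$, integration by parts gives
\begin{equation}
\sum_k\Phi\,\partial h=-\sum_kKh,\qquad
\sum_kv_x^2\,\partial h=-\sum_k\epsilon_{xx}h .
\label{parts}
\end{equation}
In the local approximation the conductivity has no vertex corrections, and
$\zeta$ has no term linear in $B$~\cite{kubo}. Let the subscripts 1 and 2
refer to energies $\omega_1$ and $\omega_2$, and let
$\delta=\omega_2-\omega_1$. The Kubo bubble is then
\[
\sigma_{\alpha\beta}(i\eta)=2e^2\iint d\omega_1d\omega_2\,
{\rm tr}(v_\alpha A_2v_\beta A_1)\,\frac{f_1-f_2}{\delta\,(\eta+i\delta)} ,
\]
with the trace taken per site. To first order in $B$, a product of two
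functions of the kinetic momentum acquires $ieB/2$ times their Poisson bracket
in $(k_x,k_y)$. The $xy$ trace is therefore
$(ieB/2)\sum_k\Phi(A_1\partial A_2-A_2\partial A_1)$, and
\begin{align}
\sigma_{xx}&=2e^2\sum_kv_x^2\iint d\omega_1d\omega_2\,A_1A_2\,
\frac{f_1-f_2}{\delta}\,\frac{\eta}{\eta^2+\delta^2},\label{sxx}\\
\sigma_{xy}&=e^3B\sum_k\Phi\iint d\omega_1d\omega_2\,
(A_1\partial A_2-A_2\partial A_1)\,\frac{f_1-f_2}{\eta^2+\delta^2}.
\label{sxy}
\end{align}
For $R_H^*$ we take the Hubbard model expression of Refs.~\cite{sss,mk}, which
for a general band reads
\begin{equation}
R_H^*=\frac{\sum_kKn_k}{2e\,(\sum_k\epsilon_{xx}n_k)^2}.
\label{rstar}
\end{equation}
If the frequency is instead sent to infinity after $U$, as in the $t$-$J$
model, Eqs.~(\ref{sxx}) and (\ref{sxy}) give $wR_H^*$. Our statements about
signs apply to either definition.

We first find the propagator along any sequence of solutions with $x\to0$. The
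key point is that self-consistency forces the bath to be dilute when the
impurity is. The propagator of $\psi_\sigma$ is $\Delta+\Delta^2G$, and by
Eq.~(\ref{dmft}) this equals $\zeta(\zeta G-1)=\sum_k\epsilon_k^2G_k$. Hence
\begin{equation}
\langle\psi^\dagger_\sigma\psi_\sigma\rangle=\sum_k\epsilon_k^2n_k\le D^2x .
\label{dilute}
\end{equation}
Fix $\sigma$ and let $y_l=\sum_\tau|\sigma\rangle\langle\tau|\,h_{l\tau}$.
Then
\begin{align}
[a_\sigma,H]&=\sum_lV_ly_l+a^\dagger_\sigma a_\sigma\psi_\sigma,\label{com}\\
[y_l,H]&=E_ly_l+2V_la_\sigma
+\sum_\tau(\psi^\dagger_\tau a_\sigma-a^\dagger_\tau\psi_\sigma)h_{l\tau}.
\end{align}
The retarded function $\gf{O}$ of an operator $O$ with $a_\sigma^\dagger$
obeys $z\gf{O}=\langle\{O,a_\sigma^\dagger\}\rangle+\gf{[O,H]}$. The Schwarz
inequality bounds it by $\langle\{O^\dagger,O\}\rangle^{1/2}/\im z$.
Eliminating $y_l$, with $\chi_\tau=\sum_lV_lh_{l\tau}/(z-E_l)$, we obtain the
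exact relation
\begin{equation}
(z-2\Delta)G=w+\sum_\tau\langle a^\dagger_\tau\chi_\tau\rangle
+\gf{a^\dagger_\sigma a_\sigma\psi_\sigma}
+\sum_\tau\gf{(\psi^\dagger_\tau a_\sigma-a^\dagger_\tau\psi_\sigma)\chi_\tau}.
\label{eom}
\end{equation}
The norms of $a$, $\psi$ and $\chi$ are at most $1$, $D$ and $D/\im z$. In
particular $|\langle a_\tau^\dagger\chi_\tau\rangle|\le D\sqrt x/\im z$. Each
cubic operator in Eq.~(\ref{eom}) has the form $O=o_1^\dagger o_2o_3$, where
$o_1$ and $o_2$ are $a$'s or $\psi$'s and $o_2o_3=-o_3o_2$. Therefore
\[
\langle OO^\dagger\rangle\le\|o_2o_3\|^2\langle o_1^\dagger o_1\rangle,
\qquad
\langle O^\dagger O\rangle\le\|o_1^\dagger o_3\|^2\langle o_2^\dagger o_2\rangle ,
\]
and both are $O(x)$ by Eq.~(\ref{dilute}). At fixed $z$ we conclude that
$(z-2\Delta)G=\frac12+O(\sqrt x)$.

Since $|\Delta|\le D^2/\im z$, both $1/G$ and $\zeta$ stay bounded.
Substituting $\Delta=\zeta-1/G$, we see that every limit point of $\zeta$
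solves
\begin{equation}
z=2\zeta-\tfrac32F(\zeta),\qquad
F(\zeta)\equiv\Big[\sum_k\frac1{\zeta-\epsilon_k}\Big]^{-1}.
\label{main}
\end{equation}
The map $\zeta\mapsto z/2+3F(\zeta)/4$ sends the upper half plane into the
smaller half plane $\im\zeta>\im z/2$. By Schwarz's lemma it has at most one
fixed point, so the whole sequence converges. The weight $1/2$ is retained in
the limit, and each $A_k$ therefore converges weakly.

Equation (\ref{main}) describes one hole in a random spin background. That
problem was solved by path counting in Ref.~\cite{br70} for a tree, and by
Metzner, Schmit and Vollhardt~\cite{msv} in high dimensions. We claim no
novelty for the propagator itself. The same equation governs the fourth free
convolution power of a measure~\cite{bb}.

To find the transport per hole we also need to know that the holes do not
collect in remote spectral tails. Equation (\ref{com}) expresses
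$[a_\sigma,H]$ as the sum of $\psi_\uparrow$ and $\psi_\downarrow$, each
multiplied from the left by an operator of norm one. So Eq.~(\ref{dilute})
gives
\begin{equation}
\sum_k\int d\omega\,\omega^2fA_k
=\langle[a_\sigma,H]^\dagger[a_\sigma,H]\rangle\le4D^2x .
\end{equation}
The probability distribution $fA_k/x$ on $(k,\omega)$ thus has weight at most
$4D^2/\Lambda^2$ outside $|\omega|\le\Lambda$. Next,
$x\ge f(\Lambda)\sum_k\int_{-\Lambda}^{\Lambda}d\omega\,A_k$ shows that
$e^{\beta\mu}=O(x)$. On bounded intervals $f$ therefore becomes a Boltzmann
factor. Its prefactor is fixed by normalisation, and $fA_k/x$ converges weakly
to $e^{-\beta\omega}A_k/S_1$, where
$S_1=\sum_k\int d\omega\,e^{-\beta\omega}A_k$ is computed from
Eq.~(\ref{main}).

Both conductivities are averages over this distribution. Using
$f_1-f_2=[f_1(1-f_2)+f_2(1-f_1)]\tanh(\beta\delta/2)$ in Eq.~(\ref{sxx}), and
antisymmetry together with Eq.~(\ref{parts}) in Eq.~(\ref{sxy}), we have
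\begin{align*}
\sigma_{xx}&=4e^2\sum_k\int d\omega_1\,f_1A_1\,v_x^2\int d\omega_2\,
(1-f_2)A_2\,\frac{\tanh(\beta\delta/2)}{\delta}\,\frac\eta{\eta^2+\delta^2},\\
\sigma_{xy}&=2e^3B\sum_k\int d\omega\,fA\,(2\Phi\,\partial L+KL),\qquad
L\equiv-\eta^{-1}\im G_k(\omega+i\eta).
\end{align*}
At fixed $\eta$ the factors multiplying $fA$ are bounded uniformly in $x$, and
converge locally uniformly to continuous limits. Hence $\sigma_{xx}/x$,
$\sigma_{xy}/x$ and the two sums in Eq.~(\ref{rstar}), divided by $x$, all
converge. Their limits follow from Eqs.~(\ref{sxx})--(\ref{rstar}) on using
Eq.~(\ref{main}) and $f/x=e^{-\beta\omega}/S_1$. From here on $\zeta$ and
$A_k$ denote the limiting functions.

The dc limit is finite because $\zeta$ never approaches the bare band. To see
this, let $N^2=\sum_k|\zeta-\epsilon_k|^{-2}$. Since
$\im F=N^2|F|^2\im\zeta$, Eq.~(\ref{main}) with $\im z>0$ requires
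$N^2|F|^2<4/3$. If $\zeta$ tends to a band energy $\epsilon_{k_0}$, however,
then $N\to\infty$ by Fatou's lemma, because
$|\epsilon_k-\epsilon_{k_0}|\le C|k-k_0|$. For any $\theta>0$ the Schwarz
inequality also gives $1/|F|\le1/\theta+N\sqrt{p_\theta}$, where $p_\theta$ is
the fraction of the zone with $|\zeta-\epsilon_k|<\theta$. As $\theta\to0$,
$p_\theta\to0$ uniformly in $\zeta$. Thus $N|F|\to\infty$ at the band, and
$\zeta(z)$ stays a fixed distance away from it.

Off the band, the right side of Eq.~(\ref{main}) is analytic and nonconstant,
and it behaves as $\zeta/2$ at infinity. As $z$ tends to a real $\omega$, the
limit points of $\zeta(z)$ form a bounded connected subset of a discrete set
of roots, so there is only one. Near it $\zeta(z)$ is a branch of the inverse
of an analytic function. Consequently $A_k(\omega)$ is bounded, has compact
support, and is H\"older continuous.

We can now let $\eta\to0$. In Eq.~(\ref{sxx}) the Lorentzian becomes $\pi$
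times a delta function. In Eq.~(\ref{sxy}) H\"older continuity allows us to
set $\eta=0$ under the integral. To evaluate it, cut off $f$ smoothly outside
the spectrum and suppose first that $G_k$ is smooth. Replace $f_1-f_2$ by
$2f_1$ and integrate over $\omega_2$ by the Kramers--Kronig relations, using
$\partial G_k=G_k^2$. The factor multiplying $2f$ is
\[
-A\,\partial_\omega\re G_k^2+\partial A\;\partial_\omega\re G_k
=\tfrac{2\pi^2}{3}\,\partial_\omega A^3 .
\]
After an integration by parts this is the familiar formula with $A^3$ and
$-df/d\omega$~\cite{kubo}. It extends to H\"older continuous $G_k$ by applying
it to $G_k(\omega+i\theta)$ and letting $\theta\to0$. Thus
$\sigma_{xx}/x=2\pi e^2\beta S_2/S_1$ and
$\sigma_{xy}/x=\frac{4\pi^2}3e^3B\beta S_3/S_1$, where
\[
S_2=\int d\omega\,e^{-\beta\omega}\sum_kv_x^2A_k^2,\qquad
S_3=\int d\omega\,e^{-\beta\omega}\sum_k\Phi A_k^3 .
\]
With $\nu(\epsilon_k,\beta)=\int d\omega\,e^{-\beta\omega}A_k$ we arrive at
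\begin{equation}
g(T)=\frac{T\,S_1S_3}{3S_2^2},\qquad
g^*(T)=\frac{S_1\sum_kK\nu}{2\,(\sum_k\epsilon_{xx}\nu)^2}.
\label{g}
\end{equation}
Neither denominator vanishes. For the second one, note that the Laplace
transform of $\nu$ in $\beta$ is
\begin{equation}
\int_0^\infty d\beta\,e^{-s\beta}\,\nu(\epsilon,\beta)
=\frac1{\epsilon-\zeta(-s)} .
\label{lap}
\end{equation}
So $-\partial\nu$ is the convolution in $\beta$ of $\nu$ with itself, which is
positive, and Eq.~(\ref{parts}) gives $\sum_k\epsilon_{xx}\nu>0$.

For the semicircular density of states $\rho_0$, the band integrals can be
done in closed form. Take $D=2$. The model of Refs.~\cite{mk,lk}, normalised
as in Ref.~\cite{lk}, replaces $\sum_kv_x^2$ by $\int d\epsilon\,\rho_0$ and
$\sum_k\Phi$ by $-\int d\epsilon\,\epsilon\rho_0$, up to powers of the
dimension that cancel in $g$. The role of $K$ is played by the integrable
function $-\partial(\epsilon\rho_0)$. Here $\zeta=G+1/G$, and
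Eq.~(\ref{main}) becomes $z=2G+1/(2G)$. At $\omega=2c$ with $|c|\le1$, this
gives $2G=c-i\sqrt{1-c^2}$ and $\zeta=\frac52c+\frac32i\sqrt{1-c^2}$. This
ellipse avoids the band, so the derivation above applies.

For general $\zeta=p+iq$ and $R=|G|^2$ one has
\[
\int\frac{\rho_0\,d\epsilon}{|\zeta-\epsilon|^2}=\frac R{1-R},\qquad
\int\frac{\epsilon\rho_0\,d\epsilon}{|\zeta-\epsilon|^2}=\frac{2pR^2}{1-R^2},
\qquad
\frac{p^2R}{(1+R)^2}+\frac{q^2R}{(1-R)^2}=1 .
\]
Differentiate the first integral once and the second twice with respect to
$q^2$ at fixed $p$, and then set $R=1/4$. With $X=25-16c^2$ the results are
\[
k_2(c)\equiv\pi^2\!\int\! d\epsilon\,\rho_0A^2=\frac{20(1-c^2)}{3X},\qquad
k_3(c)\equiv\pi^3\!\int\! d\epsilon\,\epsilon\rho_0A^3
=\frac{32\,c\,(1-c^2)^{3/2}(150+11X)}{3X^3}.
\]
Also $S_1=I_1(y)/y$, where $y=D/T$ and $I_1$ is the modified Bessel function.
Hence
\begin{equation}
g(T)=\frac{\pi I_1(y)}{3y^2}\;
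\frac{\int_{-1}^1dc\,k_3(c)\sinh yc}
{\big[\int_{-1}^1dc\,k_2(c)\cosh yc\big]^2}.
\label{semi}
\end{equation}
The elementary integrals $\int k_2\,dc=(20-9\ln3)/24$ and
$\int c\,k_3\,dc=\pi/24$ give
\begin{equation}
g(\infty)=\Big(\frac{2\pi}{20-9\ln3}\Big)^2\approx0.386 .
\end{equation}
This completes $(i)$.

The low temperature behaviour is governed by the lower edge of the spectrum.
For any band, $F(\zeta)=\zeta-\int d\lambda(E)/(\zeta-E)$ with a positive
measure $\lambda$ on the band. So $F''>0$ below the band, and there
$F'=N^2F^2$ increases from $1$ to $\infty$. It follows that there is exactly
one $\zeta_0$ below the band with
\begin{equation}
F'(\zeta_0)=\frac{\sum_ku_k^2}{(\sum_ku_k)^2}=\frac43,\qquad
u_k\equiv\frac1{\epsilon_k-\zeta_0}>0 .
\label{edge}
\end{equation}
The right side of Eq.~(\ref{main}) increases for $\zeta<\zeta_0$ and has a
nondegenerate maximum $\omega_0$ at $\zeta_0$. There is thus no spectrum below
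$\omega_0$. Just above it, $\zeta-\zeta_0$ is a power series in
$i\sqrt{\omega-\omega_0}$ with real coefficients, so that
\[
A_k(\omega)=\kappa\,u_k^2\sqrt{\omega-\omega_0}\;[1+O(\omega-\omega_0)]
\]
with a constant $\kappa>0$. The frequency integral in $S_n$ then supplies the
factor $\kappa^ne^{-\beta\omega_0}\Gamma(1+n/2)T^{1+n/2}$, with relative
corrections of order $T$. Both $\kappa$ and $\omega_0$ cancel in
Eq.~(\ref{g}). Using Eq.~(\ref{parts}) for $g^*$, we obtain $(ii)$:
\begin{equation}
g=\frac{\pi T}8\,\frac{\sum_ku^2\;\sum_k\Phi u^6}{(\sum_kv_x^2u^4)^2}+O(T^2),
\qquad
g^*=\frac14\,\frac{\sum_ku^2\;\sum_k\Phi u^3}{(\sum_kv_x^2u^3)^2}+O(T).
\label{low}
\end{equation}
For the semicircular band the three sums in $g$ are $1/3$, $21248/19683$ and
$80/243$, so $g\simeq83\pi T/(100D)$. This is consistent with the increase of
$g$ reported in Ref.~\cite{mk}.

Equation (\ref{low}) shows why the semiconductor picture fails. Cooling
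concentrates the holes in energy but not in momentum: $n_k$ tends to a
multiple of $u_k^2$, which is spread over the whole zone. Regions of either
curvature contribute, and $R_H$ and $R_H^*$ weight them with different powers
of $u_k$.

We next consider the signs for unfrustrated hopping, by which we mean
$\epsilon_k=-\sum_rt_re^{ik\cdot r}$ with all $t_r\ge0$. In this case
\[
K=\tfrac12\sum_{r,r'}t_rt_{r'}\,(r\times r')^2\,e^{ik\cdot(r+r')}
\]
has nonnegative Fourier coefficients. Therefore $\sum_kK(-\epsilon_k)^n\ge0$
for all $n$, with strict inequality for $n=2$. Expanding Eq.~(\ref{lap}) in
$\epsilon$ writes $\nu$ as a power series in $-\epsilon$. Its $n$th
coefficient is the $(n+1)$-fold convolution of the positive function
$\nu(0,\beta)$. Hence $g^*>0$ at every $T$. Similarly
$u^5=(|\zeta_0|+\epsilon)^{-5}$ is a power series in $-\epsilon$ with positive
coefficients, convergent because $|\epsilon_k|\le\sum_rt_r<|\zeta_0|$. So
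$\sum_k\Phi u^6=\frac15\sum_kKu^5>0$, and $g'(0)>0$.

For $\epsilon_k=-2t(\cos k_x+\cos k_y)$ we can fix the sign of $g$ at all $T$.
The function $W(\epsilon)=\sum_kv_x^2v_y^2\,\delta(\epsilon-\epsilon_k)$ is
the convolution of two semicircles, so it is even and decreases with
$|\epsilon|$. Since $\Phi=v_x^2\epsilon_{yy}$, integration by parts in $k_y$
and then in $\epsilon$ gives
\begin{equation}
\sum_k\Phi A_k^3=\int_0^{4t}d\epsilon\,|W'(\epsilon)|\,
[A(-\epsilon,\omega)^3-A(\epsilon,\omega)^3].
\label{square}
\end{equation}
As a function of $\epsilon$, $A$ is a Lorentzian centred at $\re\zeta$. Where
it is nonzero, Eq.~(\ref{square}) therefore has the sign of $-\re\zeta$. The
band is symmetric, so $\zeta(-\omega)=-\zeta(\omega)^*$, and Eq.~(\ref{main})
allows $\re\zeta=0$ only at $\omega=0$. By continuity from
$\omega=\pm\infty$, $\re\zeta$ has the sign of $\omega$. The sum
(\ref{square}) is thus odd in $\omega$ and positive on the lower half of the
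spectrum. The Boltzmann factor makes $S_3>0$, which proves $(iii)$.

This lattice also provides a check. At large $s$, Eq.~(\ref{lap}) gives
$\nu/S_1\simeq1-\beta\epsilon/2+\beta^2\epsilon^2/8$, apart from a term of
order $\beta^2$ that does not depend on $\epsilon$. Then $g^*(\infty)=1/2$, so
$wR_H^*=1/(4ex)$, in agreement with Ref.~\cite{sss}.

The agreement in sign is lost when the hopping is frustrated. Let the electron
dispersion be $-2t(\cos k_x+\cos k_y)-4t'\cos k_x\cos k_y$ with $0<t'<t/2$.
After a shift of $k$ by $(\pi,\pi)$, the hole band factorises:
\[
\epsilon_k=4t'(P-b^2),\qquad P=q_xq_y,\qquad
q_\alpha=b-\cos k_\alpha,\qquad b=\frac t{2t'}>1 .
\]
It has a single isotropic minimum, so a cold Boltzmann gas would be hole-like
throughout this range. We choose units with $4t'=1$, put $r=\sqrt{b^2-1}$, and
define $M(m)=[\sum_k(P+m)^{-1}]^{-1}$. Equation (\ref{edge}) says that
$u=1/(P+m_0)$, where $m_0$ is the point at which the strictly decreasing
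function $M'(m)$ equals $4/3$.

At $m=0$ the sums factorise. The averages of $1/q$ and $1/q^2$ are $1/r$ and
$b/r^3$, so
\begin{equation}
M'(0)=\frac{b^2}{r^2}=\frac1{1-(2t'/t)^2}.
\end{equation}
This equals $4/3$ precisely at $t'/t=1/4$. Hence $m_0$ has the sign of
$t'/t-1/4$.

For this band $\Phi=P\sin^2k_x\,(q_y\cos k_y-\sin^2k_y)$. Integrating the term
with $\cos k_y$ by parts gives, for any smooth $h(P)$,
\[
\sum_k\Phi h=-\sum_kY\,P\,(3h+P\,\partial h),\qquad
Y\equiv\sin^2k_x\sin^2k_y .
\]
The two sums that decide the signs in Eq.~(\ref{low}) are therefore
\begin{equation}
\sum_k\Phi u^3=-3m_0\sum_k\frac{YP}{(P+m_0)^4},\qquad
\sum_k\Phi u^6=3Q,\quad Q\equiv\sum_k\frac{YP\,(P-m_0)}{(P+m_0)^7}.
\label{signs}
\end{equation}
The first shows that $g^*(0)$ has the sign of $1/4-t'/t$. The second shows
that $g'(0)>0$ for $t'/t\le1/4$, where $m_0\le0$. By continuity $g'(0)$ is
still positive just beyond $1/4$, so the two signs differ on an interval.

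To extend this interval to $t'/t=1/3$ we need a bound on $m_0$. For $m\ge0$,
the $k_y$ average of $1/(P+m)$ is
$\{[(b-1)q_x+m][(b+1)q_x+m]\}^{-1/2}$. Put $\alpha=r^2+m$ and
$\gamma=\sqrt{\alpha^2+4m}$, so that $\gamma^2=[(b-1)^2+m][(b+1)^2+m]$. The
substitution $\tau=\sqrt{\alpha[(b+1)^2+m]}\,\tan(k_x/2)$ gives
\[
\frac1M=\frac2\pi\int_0^\infty
\frac{d\tau}{\sqrt{(\tau^2+\alpha^2)(\tau^2+\gamma^2)}} .
\]
By Gauss's formula, $M$ is the arithmetic-geometric mean of $\alpha$ and
$\gamma$. This mean lies between the geometric and arithmetic means. It is
symmetric, homogeneous of degree one, and concave, being a limit of iterates
of increasing concave maps. In particular $\partial M/\partial\gamma\le1/2$
for $\gamma\ge\alpha$. With $\gamma'=d\gamma/dm=(\alpha+2)/\gamma$, Euler's
relation gives
\begin{equation}
M'(m)=\frac M\alpha+\frac{\partial M}{\partial\gamma}
\Big(\gamma'-\frac\gamma\alpha\Big),\qquad
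\gamma'-\frac\gamma\alpha=\frac{2(r^2-m)}{\alpha\gamma}.
\label{agm}
\end{equation}
It follows that $M'\le(1+\gamma')/2$ for $0\le m\le r^2$.

Now let $1/4<t'/t\le1/3$, that is, $3/2\le b<2$. At $m=1/2$ we have
$\alpha\ge7/4$ and $\gamma'=(\alpha+2)/\sqrt{\alpha^2+2}\le5/3$. Hence
$M'(1/2)\le4/3$, and $m_0\le1/2$. In this range $1/4\le P\le9$, so $Q>0$ is
immediate if $m_0\le1/4$. Otherwise $\xi=P/m_0$ is less than 36. The function
$\phi(\xi)=\xi^6/(1+\xi)^7$ rises up to $\xi=6$ and then falls, and
$\phi(36)>\phi(1)=1/128$. So $(\xi-1)\phi(\xi)\ge(\xi-1)/128$ over the whole
zone, and
\begin{equation}
Q=\frac1{m_0}\sum_kY\,\frac{P-m_0}{P^5}\,\phi(\xi)
\ \ge\ \frac{J_4^2-m_0J_5^2}{128\,m_0},\qquad
J_n\equiv\int_{-\pi}^\pi\frac{dk}{2\pi}\frac{\sin^2k}{(b-\cos k)^n}.
\end{equation}
From $J_1=b-r$ and $J_{n+1}=-n^{-1}dJ_n/db$ we get $J_4=b/(2r^5)$ and
$J_5=(4b^2+1)/(8r^7)$. Their ratio $4b(b^2-1)/(4b^2+1)$ increases with $b$ and
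equals $3/4$ at $b=3/2$. Thus $(J_4/J_5)^2\ge9/16>m_0$, and $Q>0$ as claimed.

Finally let $5/12\le t'/t<1/2$, that is, $1<b\le6/5$. At $m=r^2$ we have
$\gamma/\alpha=b/r\ge6/\sqrt{11}>16/9$. Equation (\ref{agm}) gives
$M'(r^2)=M/\alpha\ge\sqrt{b/r}>4/3$, so $m_0>r^2$. Under the substitution
$q=re^\ell$,
\[
\frac{\sin^2k\,dk}{q^2}\ \propto\ e^{-\ell/2}\sqrt{b-r\cosh\ell}\;d\ell .
\]
The square root is even and decreases with $|\ell|$, and so does its
convolution $\Psi$ with itself. With the weight $Y/P^2$, the variable
$\ell=\ln(P/r^2)$ has density proportional to $e^{-\ell/2}\Psi(\ell)$. Put
$\ell_0=\ln(m_0/r^2)>0$ and $\ell=\ell_0+s$. The remaining factor in $Q$ is
$\sinh(s/2)/[64m_0^3\cosh^7(s/2)]$, which is odd in $s$. Up to a positive
constant, therefore,
\begin{equation}
Q\ \propto\ \int_0^\infty ds\,\frac{\sinh(s/2)}{\cosh^7(s/2)}\,
\big[e^{-s/2}\Psi(\ell_0+s)-e^{s/2}\Psi(\ell_0-s)\big].
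\end{equation}
Since $|\ell_0+s|\ge|\ell_0-s|$, the bracket is never positive, and it is
negative wherever $\Psi(\ell_0-s)>0$. So $Q<0$, which completes $(iv)$. We
have not located the zero of $g'(0)$ within $1/3<t'/t<5/12$.

These results bear on the comparison with the cuprates. Band structure was one
of the explanations suggested in Ref.~\cite{mk} for the failure of the local
approximation to give the observed rise of $R_H$ on cooling. In the regime
studied here it cannot be the remedy, since by Eq.~(\ref{low}) $xR_H$ vanishes
on cooling for every band. The value $R_H=1/ex$ found for a coherent spin
polaron~\cite{prelovsek} is never approached. Band structure does control the
sign. Hole doping with $t'<0$ is unfrustrated and falls under $(iii)$.
Electron doping reverses the signs of both $t'/t$ and $R_H$, so the commonly
used value $t'/t=-0.3$ lies inside the window where $R_H^*$ predicts the wrong
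sign for $R_H$.

Three features are left out of our treatment. $(a)$ Because $x\to0$ is taken
first, the holes are never degenerate. Our low temperature regime lies above
the coherence scale, and is distinct from the Fermi liquid regime in which
Ref.~\cite{mk} found differing signs as $T\to0$. $(b)$ At $U=\infty$ there is
no exchange and there are no doubly occupied sites. At finite $U$ the latter
cut off the $1/x$ growth, as in the turnaround of $R_H^*$ seen in
Ref.~\cite{mk}. $(c)$ On a two dimensional lattice the local approximation
omits the momentum dependence of the self-energy, vertex corrections, and the
band tails due to rare ferromagnetic regions~\cite{br70}. Whether the window of
opposite signs survives these effects is an open question, for which
Eqs.~(\ref{g}) and (\ref{signs}) provide the exact local reference point.

\begin{thebibliography}{99}
\bibitem{takagi} H. Takagi {\it et al.}, Phys. Rev. B {\bf 40}, 2254 (1989).
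\bibitem{br70} W. F. Brinkman and T. M. Rice, Phys. Rev. B {\bf 2}, 1324
(1970).
\bibitem{br71} W. F. Brinkman and T. M. Rice, Phys. Rev. B {\bf 4}, 1566
(1971).
\bibitem{sss} B. S. Shastry, B. I. Shraiman and R. R. P. Singh, Phys. Rev.
Lett. {\bf 70}, 2004 (1993).
\bibitem{auerbach} A. Auerbach, Phys. Rev. Lett. {\bf 121}, 066601 (2018).
\bibitem{khait} I. Khait, S. Bhattacharyya, A. Samanta and A. Auerbach,
arXiv:2211.15711.
\bibitem{hs} J. O. Haerter and B. S. Shastry, arXiv:0708.1651.
\bibitem{vp} D. Veberi\v{c} and P. Prelov\v{s}ek, arXiv:cond-mat/0203518.
\bibitem{wang} W. O. Wang, J. K. Ding, B. Moritz, E. W. Huang and
T. P. Devereaux, npj Quantum Mater. {\bf 5}, 51 (2020).
\bibitem{zd} E. Z. Zhang and T. P. Devereaux, arXiv:2606.12665 and
arXiv:2611.15940.
\bibitem{rmp} A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod.
Phys. {\bf 68}, 13 (1996).
\bibitem{pjf} T. Pruschke, M. Jarrell and J. K. Freericks, Adv. Phys.
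{\bf 44}, 187 (1995).
\bibitem{mk} P. Majumdar and H. R. Krishnamurthy, arXiv:cond-mat/9512151.
\bibitem{lk} E. Lange and G. Kotliar, Phys. Rev. B {\bf 59}, 1800 (1999).
\bibitem{later} W. Xu, K. Haule and G. Kotliar, Phys. Rev. Lett. {\bf 111},
036401 (2013); W. Ding, R. \v{Z}itko and B. S. Shastry, arXiv:1705.01914;
E. Z. Kuchinskii, N. A. Kuleeva, D. I. Khomskii and M. V. Sadovskii, JETP
Lett. {\bf 115}, 402 (2022).
\bibitem{kubo} A. Khurana, Phys. Rev. Lett. {\bf 64}, 1990 (1990);
P. Voruganti, A. Golubentsev and S. John, Phys. Rev. B {\bf 45}, 13945 (1992);
E. Lange and G. Kotliar, Phys. Rev. Lett. {\bf 82}, 1317 (1999);
J. Vu\v{c}i\v{c}evi\'c and R. \v{Z}itko, Phys. Rev. B {\bf 104}, 205101
(2021).
\bibitem{msv} W. Metzner, P. Schmit and D. Vollhardt, Phys. Rev. B {\bf 45},
2237 (1992).
\bibitem{bb} S. T. Belinschi and H. Bercovici, Math. Z. {\bf 248}, 665 (2004).
\bibitem{prelovsek} P. Prelov\v{s}ek, arXiv:cond-mat/9609285.
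\end{thebibliography}

\end{document}
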